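\documentclass{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\stab}{{\rm STAB}}
\newcommand{\LS}{{\rm LS}}
\newcommand{\estab}{{\rm ESTAB}}
\newcommand{\astab}{{\rm ASTAB}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{myclaim}{Claim}

\begin{document}

\title{Lov\'asz-Schrijver PSD-operator on Chv\'atal's Facets and on Even-Hole-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The $\LS_+$-Perfect Graph Conjecture asserts that one round of the Lov\'asz-Schrijver PSD-operator yields the stable set polytope of a graph exactly when all nontrivial facets of this polytope are joined antiweb constraints. We study single facets of arbitrary graphs. If the critical edges of a graph form a connected spanning subgraph other than a tree, then its rank constraint is obtained in one round only when the graph is an antiweb. The facets that can be certified by the contraction lemma of Lov\'asz and Schrijver are exactly the joined antiweb constraints, and no lifted facet occurs in a minimal counterexample. As applications, we prove the conjecture for all even-hole-free graphs and for the complements of Helly circular-arc graphs. The general conjecture is not settled here.
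\end{abstract}

\section{Introduction}

The \emph{stable set polytope} $\stab(G)$ of a graph $G=(V,E)$ is the convex hull of the incidence vectors of its stable sets. Its simplest relaxation is
\[
\estab(G)=\{x\in[0,1]^V : x_i+x_j\le 1 \text{ for all } ij\in E\}.
\]
The theta body is a semi-definite relaxation whose tightness has a complete explanation: it equals $\stab(G)$ if and only if clique and nonnegativity constraints describe $\stab(G)$, that is, if and only if $G$ is perfect \cite{GLS}. This paper concerns the same question for the stronger relaxation of Lov\'asz and Schrijver \cite{LS}.

\paragraph{Linear relaxations and related graphs.}
For $n\ge 2k$, the \emph{antiweb} $A^k_n$ has nodes $0,\dots,n-1$, and $ij$ is an edge when $k\le|i-j|\le n-k$. Cliques, odd holes and odd antiholes are examples. We call $A^k_n$ \emph{prime} if $k\ge2$ and $\gcd(n,k)=1$. An induced complete join of antiwebs $A_1,\dots,A_r$ and a clique $Q$ gives the \emph{joined antiweb constraint}
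\[
\sum_{t=1}^r\frac{x(A_t)}{\alpha(A_t)}+x(Q)\le 1 .
\]
These constraints and nonnegativity define $\astab^*(G)$, and $G$ is \emph{joined a-perfect} if $\astab^*(G)=\stab(G)$. Let $G\ominus v$ be the graph obtained by deleting $v$ and its neighbors. A graph is \emph{near-bipartite} if every $G\ominus v$ is bipartite. Shepherd \cite{Shepherd} proved that near-bipartite graphs are joined a-perfect.

\paragraph{A semi-definite relaxation and $\LS_+$-perfect graphs.}
Write $\LS_+(G)$ for the result of applying the PSD-operator once to $\estab(G)$. Then
\[
\stab(G)\subseteq\LS_+(G)\subseteq\astab^*(G)
\]
by \cite{LS}, and $G$ is \emph{$\LS_+$-perfect} if the first inclusion is an equality. The following conjecture is due to Bianchi, Escalante, Nasini and Tun\c{c}el \cite{BENT}. We use the formulation in \cite{BENW}.

\begin{conjecture}[$\LS_+$-Perfect Graph Conjecture]\label{conj}
A graph is $\LS_+$-perfect if and only if it is joined a-perfect.
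\end{conjecture}

It is known for near-perfect and fs-perfect graphs \cite{BENT}, webs \cite{EN}, line graphs \cite{ENW}, claw-free graphs \cite{BENW}, and certain classes defined by clique cutsets \cite{Wagler}. These proofs depend on a facet description or a decomposition theorem for the class.

\paragraph{The conjecture, one facet at a time.}
We ask instead when a given facet of an arbitrary graph is valid for $\LS_+(G)$. We treat three standard kinds of facets.

An edge $e$ is \emph{critical} if $\alpha(G-e)>\alpha(G)$, and the \emph{critical graph} of $G$ has node set $V$ and the critical edges. Chv\'atal \cite{Chvatal} showed that the rank constraint $x(V)\le\alpha(G)$ defines a facet whenever the critical graph is connected. This is the basic sufficient condition for rank facets. Our main result determines which of these facets are obtained in one round, apart from the case of a tree.

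\begin{theorem}\label{thm_critical}
Let $G$ have $n$ nodes, stability number $k\ge2$ and a connected critical graph. Suppose that $x(V)\le k$ is valid for $\LS_+(G)$. Then $G$ has exactly $n(n-2k+1)/2$ edges. If the critical graph is not a tree, then $G$ is the prime antiweb $A^k_n$.
\end{theorem}

The \emph{contraction} of a node $v$ in $a^Tx\le1$ is the inequality $\sum_{j\in G\ominus v}a_jx_j\le1-a_v$. Lov\'asz and Schrijver proved that an inequality with positive coefficients is valid for $\LS_+(G)$ if each of its contractions is valid for the edge relaxation. We determine all facets to which this lemma applies.

\begin{theorem}\label{thm_contraction}
For a full-support facet $a^Tx\le1$ of $\stab(G)$, the following are equivalent:
\begin{enumerate}
\item[(i)] the contraction of every node $v$ is valid for $\estab(G\ominus v)$;
\item[(ii)] $G$ is near-bipartite;
\item[(iii)] $G$ is a complete join of prime antiwebs and a clique, either of which may be absent, and $a^Tx\le1$ is the corresponding joined antiweb constraint.
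\end{enumerate}
\end{theorem}

The equivalence of (ii) and (iii) is Shepherd's theorem, which we reprove along the way. It is suggested in \cite{BENT} that every full-support facet valid for $\LS_+(G)$ may satisfy (i). By Theorem~\ref{thm_contraction}, this would imply Conjecture~\ref{conj}. Theorem~\ref{thm_critical} confirms the suggestion for Chv\'atal's facets outside the tree case. Neither theorem assumes that $G$ is $\LS_+$-perfect.

Call a full-support facet $a^Tx\le1$ \emph{lifted} if $\sum_{v\in U}a_vx_v\le1$ defines a facet of $\stab(G[U])$ for some nonempty $U\subsetneq V$. This covers sequential and simultaneous lifting.

\begin{theorem}\label{thm_lifted}
Suppose that all proper induced subgraphs of $G$ are joined a-perfect. Then every lifted full-support facet of $\stab(G)$ that is valid for $\LS_+(G)$ is a joined antiweb constraint.
\end{theorem}

We apply these results to two classes that are not contained in the claw-free graphs.

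\begin{theorem}\label{thm_classes}
The $\LS_+$-Perfect Graph Conjecture is true for all even-hole-free graphs and for all complements of Helly circular-arc graphs.
\end{theorem}

Section~\ref{sec_art} collects known results. Section~\ref{sec_facets} proves Theorems~\ref{thm_critical}--\ref{thm_lifted}, and Section~\ref{sec_classes} proves Theorem~\ref{thm_classes}. The last section states what is left open.

\section{State-of-the-Art}\label{sec_art}

\subsection{About $\LS_+$-perfect graphs}

It is convenient to describe the operator by polynomials. Assume that $G$ has no isolated node. Let $\cP$ be the space of real polynomials of degree at most two in $(x_v)_{v\in V}$, modulo $x_i^2=x_i$ for $i\in V$ and $x_ix_j=0$ for $ij\in E$. It has a basis consisting of $1$, the $x_i$, and the $x_ix_j$ for non-edges $ij$. Its elements can be evaluated at stable sets. A \emph{product} is an element
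\[
x_i\,g\quad\text{or}\quad(1-x_i)\,g,\qquad\text{where } g=x_j\ \text{ or }\ g=1-x_j-x_l\ \text{ with } jl\in E .
\]
Then $\LS_+(G)$ consists of the vectors $(Y(x_v))_{v\in V}$, where $Y$ ranges over the linear functionals on $\cP$ such that
\begin{itemize}
\item $Y(1)=1$,
\item $Y(p)\ge0$ for every product $p$,
\item $Y(g^2)\ge0$ for every affine function $g$.
\end{itemize}
The matrix in the usual definition is $(Y(x_ix_j))_{i,j\in V\cup\{0\}}$ with $x_0=1$. Omitting the last condition gives the linear relaxation $\LS(G)$.

\begin{theorem}[\cite{LS}]\label{thm_LS}
The polytope $\LS(G)$ is described by the nonnegativity constraints, the edge constraints, and the rank constraints of chordless odd cycles.
\end{theorem}

Induced subgraphs of $\LS_+$-perfect graphs are $\LS_+$-perfect \cite{LS}. Moreover, every nontrivial facet restricts to a full-support facet of its support. To prove Conjecture~\ref{conj} for a hereditary class, it therefore suffices to consider the full-support facets of its $\LS_+$-perfect members. We also need the following operation.

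\begin{theorem}[\cite{LT}]\label{thm_subdivision}
Replacing an edge by a path of odd length preserves $\LS_+$-imperfection.
\end{theorem}

\subsection{About facet-defining graphs}

Let $a^Tx\le1$ define a full-support facet of $\stab(G)$, so that $a>0$. A \emph{root} is a stable set $T$ with $a(T)=1$. We identify sets with their incidence vectors. The roots span $\R^V$, so a vector $y$ for which $y(T)$ is constant on the roots is a multiple of $a$. Every node lies in some root. If $|V|\ge2$, then no node lies in all roots. The graph $G$ is connected and has no clique cutset \cite{Chvatal}.

An edge $uv$ is critical if and only if there is a set $S$, called a \emph{witness}, such that $S+u$ and $S+v$ are both maximum stable sets. The next lemma goes back to Hajnal \cite{Hajnal}.

\begin{lemma}\label{lem_hajnal}
If no node of a graph lies in all maximum stable sets, then the graph has a spanning subgraph whose components are single edges and odd cycles.
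\end{lemma}

\begin{proof}
By a theorem of Tutte \cite{Tutte}, it suffices to show $|N(A)|\ge|A|$ for every stable set $A$. Let $A$ be an inclusionwise minimal violation, and let $S$ be a maximum stable set with $A\not\subseteq S$. Then $|N(A\cap S)|\ge|A\cap S|$, and hence
\[
|S\cap N(A)|\le|N(A)|-|N(A\cap S)|<|A\setminus S| .
\]
So the stable set $(S\setminus N(A))\cup A$ is larger than $S$, a contradiction. $\Box$
\end{proof}

\section{$\LS_+$-Perfect Graph Conjecture for three kinds of facets}\label{sec_facets}

\subsection{Certificates for facets}

Fix a full-support facet $a^Tx\le1$ and put $f=1-a^Tx$. A product is \emph{tight} if it vanishes at all roots. We name three types, where $i,j,l$ are distinct nodes:
\begin{itemize}
\item a \emph{pair product} $x_ix_j$, with $ij\notin E$;
\item a \emph{split} $(i;j,l)=x_i(1-x_j-x_l)$, with $jl\in E$;
\item a \emph{co-split} $(1-x_i)(1-x_j-x_l)$, with $jl\in E$.
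\end{itemize}
In the last two types, $i$ is the \emph{pivot} and $j,l$ are the \emph{ends}. A split is tight if every root containing the pivot contains an end. A co-split is tight if every root meets $\{i,j,l\}$.

The following lemma removes the semi-definite constraint. Its proof perturbs the moment matrix of the barycenter of the facet, an idea also used for rank lower bounds by Au and Tun\c{c}el \cite{AT}.

\begin{lemma}\label{lem_certificate}
If $|V|\ge3$ and the facet is valid for $\LS_+(G)$, then
\begin{equation}\label{cert}
\mu f-f^2=\sum_p\lambda_p\,p\qquad\text{in }\cP
\end{equation}
for some real $\mu$ and some $\lambda_p>0$, where each $p$ is a tight pair product, split or co-split.
\end{lemma}

\begin{proof}
Let $Y_0$ be the average of the evaluations at all roots. Then $Y_0(f)=0$, and $Y_0(p)>0$ for every product that is not tight. The quadratic form $g\mapsto Y_0(g^2)$ on affine functions is positive semi-definite, and its kernel is spanned by $f$.

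Suppose that a functional $Z$ is nonnegative on all tight products and satisfies $Z(f)<0<Z(f^2)$. For small $\varepsilon>0$, the functional $Y_0+\varepsilon Z$ is nonnegative on all products, and its quadratic form is positive definite. After scaling, it gives a point of $\LS_+(G)$ that violates the facet. So no such $Z$ exists. By Motzkin's transposition theorem, there are $\mu,c\ge0$, not both zero, such that $\mu f-cf^2$ is a nonnegative combination of tight products.

If $c>0$, divide by $c$. If $c=0$, the facet is valid for $\LS(G)$, so $G$ is a chordless odd cycle by Theorem~\ref{thm_LS}. In that case $x_if$ is a nonnegative combination of the splits with pivot $i$ along the perfect matching of $G\ominus i$. These splits are tight, and $f-f^2=\sum_ia_ix_if$ is the required identity.

It remains to consider the nonzero products of other types. They equal $x_i$, or $1-x_j-x_l$ with $jl\in E$, or $x_j(1-x_i)$ with $i,j$ distinct and nonadjacent. The first two are not tight. The third equals $(j;i,l)+x_jx_l$ for any neighbor $l$ of $i$, and if it is tight then so are both summands. $\Box$
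\end{proof}

We call \eqref{cert} a \emph{certificate} and say that the products in it are \emph{used}. Scaling $f$ by a positive number does not change its form.

\subsection{Facets certified by contraction}

The counting in Claim~\ref{cl_count} below follows the argument of de Bruijn and Erd\H{o}s, as used by Lehman \cite{Lehman}.

\begin{proof}[of Theorem~\ref{thm_contraction}]
In $A^k_n$, the non-neighbors of a node form two stable sets, so (iii) implies (ii). The edge relaxation of a bipartite graph is integral, so (ii) implies (i).

Assume (i), and let $n=|V|$. Call an edge of $G\ominus v$ \emph{$v$-tight} if it meets every root containing $v$. For each such root $T$, the set $T-v$ maximizes $a$ over $\estab(G\ominus v)$. An optimal dual solution covers every node $j$ of $G\ominus v$ by edge constraints and the bound $x_j\le1$, since $a_j>0$. Complementary slackness gives:
\begin{itemize}
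\item[$(*)$] every node of $G\ominus v$ lies in all roots containing $v$, or on a $v$-tight edge.
\end{itemize}
Let $\cB$ be any set of $n$ linearly independent roots, and let $\cB_v$ consist of its members containing $v$. We regard them as the rows of an incidence matrix.

\begin{myclaim}\label{cl_count}
If $v\in T\in\cB$, then $|\cB_v|=|T|$, and the submatrix with rows $\cB_v$ and columns $T$ is nonsingular.
\end{myclaim}
\noindent
Consider the rows $\cB_v$ and a column $j\notin T$. If $j$ is adjacent to $v$, the column is zero. Otherwise $(*)$ gives a $v$-tight edge $jl$ with $l\in T$, and $x_j=x_v-x_l$ on these rows. Thus the columns in $T$ span all columns. The rows are independent, so $|\cB_v|\le|T|$. Now
\[
n=\sum_{v}\sum_{T\in\cB_v}\frac1{|\cB_v|}\ \ge\ \sum_{T\in\cB}\sum_{v\in T}\frac1{|T|}=n ,
\]
so equality holds in every term. $\Diamond$\\

In particular, two nodes of a member of $\cB_v$ have different columns on $\cB_v$. So no node other than $v$ lies in all members of $\cB_v$. By $(*)$, the $v$-tight edges cover $G\ominus v$, and both ends of each of them occur in $\cB_v$. If $jl$ and $jl'$ were two $v$-tight edges, then $l$ and $l'$ would have the same nonzero column on $\cB_v$, which is impossible. Hence the $v$-tight edges form a perfect matching $M_v$ of $G\ominus v$. Put $k_v=|M_v|+1$. Every root containing $v$ has size $k_v$, and $|\cB_v|=k_v$.

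It follows that $\sum_{T\in\cB}T=(k_v)_{v\in V}$ for every choice of $\cB$. Exchanging a member of $\cB$ for a different root would change this sum. So $\cB$ is the set of all roots.

Any two nonadjacent nodes lie in a common root, so $k_v$ is constant on each component of the complement $\overline G$. Every root lies in one component. The incidence matrix is therefore block diagonal, with one square nonsingular block for each component. Fix a component with $m$ nodes and $k_v=k$. Its block has row sums $k$, so $a=1/k$ on it. If $k=1$, the component is a single node adjacent to all other nodes of $G$.

Let $k\ge2$. Define a graph $\Gamma$ on the $m$ roots of the component, in which two roots are adjacent if they share $k-1$ nodes.

\begin{myclaim}\label{cl_tree}
For every node $v$ of the component, $\cB_v$ induces a tree in $\Gamma$.
\end{myclaim}
\noindent
Let $T,T'\in\cB_v$, and suppose that $T\setminus T'$ contains two nodes $j,j'$. Some $T''\in\cB_v$ contains exactly one of $j,j'$. The nodes lying in at least two of $T,T',T''$ form a stable set. This set contains $v$ and one end of each edge of $M_v$, so it is a root. It contains $T\cap T'$, lies in $T\cup T'$, and differs from both $T$ and $T'$. By induction on $|T\setminus T'|$, the set $\cB_v$ is connected in $\Gamma$.

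A spanning tree of $\cB_v$ has $k-1$ edges, and each of them exchanges the two ends of one edge of $M_v$. All $k-1$ edges of $M_v$ must be exchanged, so each is exchanged exactly once. Hence roots that are not adjacent in the tree are not adjacent in $\Gamma$. $\Diamond$\\

There are $m$ such trees, each with $k-1$ edges, and every edge of $\Gamma$ lies in $k-1$ of them. So $\Gamma$ has $m$ edges. It is connected, because nonadjacent nodes of $G$ share a root. If a root $T$ had only one neighbor $T-j+l$, then $T$ would be isolated in $\cB_j$, contrary to Claim~\ref{cl_tree}. Thus $\Gamma$ is a cycle.

Each $\cB_v$ is now an interval of $k$ consecutive roots on this cycle. These $m$ intervals are distinct, so all intervals of length $k$ occur. Two nodes are adjacent exactly when their intervals are disjoint. Since $M_v\ne\emptyset$, we have $m\ge2k$, and the component induces $A^k_m$. The circulant block is nonsingular, which forces $\gcd(m,k)=1$. This proves (iii). $\Box$
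\end{proof}

\subsection{Lifted facets}

A prime antiweb inside a valid facet cannot interact with the rest of the graph.

\begin{lemma}\label{lem_rigid}
Let $a^Tx\le1$ be a full-support facet that is valid for $\LS_+(G)$. Suppose that $U$ induces a prime antiweb $A^k_m$ and that $a=1/k$ on $U$. Then every root is contained in $U$ or disjoint from $U$. Moreover, in any certificate, every used split with pivot in $U$ has both ends in $U$.
\end{lemma}

\begin{proof}
The $m$ cyclic intervals of length $k$ in $U$ are roots. The intervals containing a node $i$ have only $i$ in common. So a tight split with pivot in $U$ has both ends in $U$. Two nodes meet at most $2k<m$ intervals, so a tight co-split has all three nodes in $U$.

Consequently, every used product either involves only nodes of $U$ or vanishes on all stable subsets of $U$. In both cases it vanishes at $T\cap U$, for any root $T$. By \eqref{cert}, $f(T\cap U)$ equals $0$ or $\mu$. Evaluating \eqref{cert} at the empty set gives $\mu\ge1$. So $a(T\cap U)$ equals $1$ or $0$, and the assertion follows from $a>0$. $\Box$
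\end{proof}

\begin{proof}[of Theorem~\ref{thm_lifted}]
Let $U\subsetneq V$ be as in the definition of a lifted facet. The restriction to $U$ is a joined antiweb constraint, and it has the form given in Theorem~\ref{thm_contraction}(iii). So $U$ contains a \emph{part} $U_1$, by which we mean a prime antiweb $A^k_m$ with coefficients $1/k$ or a single node with coefficient $1$. A node with coefficient $1$ is adjacent to all other nodes. By this remark or by Lemma~\ref{lem_rigid}, every root lies in $U_1$ or avoids it.

The roots avoiding $U_1$ therefore span $\R^{V\setminus U_1}$. So the restriction to $G-U_1$ is also a facet, and hence a joined antiweb constraint. Thus $V$ is partitioned into parts.

Suppose that nodes $i,j$ in different parts are nonadjacent. Both parts are then antiwebs. The coefficient of $x_ix_j$ on the left of \eqref{cert} is $-2a_ia_j<0$. On the right, only a split with pivot $i$ and end $j$, or with pivot $j$ and end $i$, can contribute a negative coefficient. Lemma~\ref{lem_rigid} excludes both. So $G$ is the complete join of its parts. $\Box$
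\end{proof}

\subsection{Facets with a connected critical graph}

The idea of the proof is to linearize quadratic polynomials along a spanning tree of critical edges. This produces a functional that vanishes on the left side of the certificate and is nonnegative on every term on the right. All used products must then be annihilated, and this determines the graph.

\begin{proof}[of Theorem~\ref{thm_critical}]
The rank constraint defines a facet \cite{Chvatal}, and its roots are the maximum stable sets. We scale it to $f=k-x(V)$.

\begin{myclaim}\label{cl_defect}
Either $G$ is the odd hole $A^k_{2k+1}$, or $n\ge2k+2$.
\end{myclaim}
\noindent
By Lemma~\ref{lem_hajnal}, $G$ is spanned by disjoint edges and $r$ odd cycles. Their rank constraints add up to $x(V)\le(n-r)/2$. So $k\le(n-r)/2$, and $r$ has the parity of $n$. If $n\le2k+1$, the sum is exactly the facet, and therefore has only one summand. Since $k\ge2$, this summand is a spanning odd cycle. The cycle has exactly $n$ stable sets of size $k$, and all of them must be roots. Any two nonconsecutive nodes lie together in one of these sets, so the cycle has no chord. $\Diamond$\\

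Odd holes satisfy both conclusions of the theorem. Assume from now on that $n\ge2k+2$, and fix a certificate.

Choose a spanning tree $\tau$ of the critical graph, a witness $S_e$ for each $e\in\tau$, and a root $T_0$. For $\varphi\in\cP$, let $c(\varphi)\in\R^V$ be the unique solution of
\[
c_u-c_v=\varphi(S_{uv}+u)-\varphi(S_{uv}+v)\quad(uv\in\tau),\qquad\sum_{v\in T_0}c_v=\varphi(T_0).
\]
The map $c$ is linear. If $\varphi$ agrees with $b^Tx$ on all roots, then $c(\varphi)=b$. In particular, $c(x_i)$ is the $i$th unit vector, and all entries of $c(1)$ equal $1/k$.

For $i\ne j$, put $\gamma_{ij}=c_j(x_ix_j)$, which is zero when $ij\in E$. Define a functional $Z$ on $\cP$ by
\[
Z(1)=\frac nk,\qquad Z(x_i)=1,\qquad Z(x_ix_j)=\frac{\gamma_{ij}+\gamma_{ji}}2 .
\]

\begin{myclaim}\label{cl_zero}
$Z(f)=Z(f^2)=0$.
\end{myclaim}
\noindent
The first equality is immediate. For fixed $j$, we have $\sum_{i\ne j}x_ix_j=(k-1)x_j$ on all roots. Hence $\sum_{i\ne j}\gamma_{ij}=k-1$, and
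\[
Z(f^2)=kn-2kn+n+n(k-1)=0 .\quad\Diamond
\]

A tight pair product has $Z$-value zero. For a split or co-split with pivot $i$ and ends $j,l$, put
\[
d=c_j(x_ix_j)-c_l(x_ix_j).
\]
Suppose that $i$ is adjacent to neither end, and let $j=v_0,v_1,\dots,v_m=l$ be the path in $\tau$. Then $d$ is the sum of the differences $c_{v_{t-1}}(x_ix_j)-c_{v_t}(x_ix_j)$. Only edges incident with $j$ or $i$ contribute. Write $[\,\cdot\,]$ for the indicator of a statement. Then
\begin{equation}\label{eq_d}
d=[\,i\in S_{jv_1}]+\delta .
\end{equation}
Here $\delta=0$ if $i$ is not on the path. If $i=v_t$, then
\[
\delta=[\,j\in S_{iv_{t+1}}]-[\,j\in S_{v_{t-1}i}]\in\{-1,0,1\}.
\]
The witness $S_{jv_1}$ contains neither $j$ nor its neighbor $l$. So for $m\ge2$, the root $S_{jv_1}+v_1$ contains neither end.

\begin{myclaim}\label{cl_split}
Every tight split $(i;j,l)$ has nonnegative $Z$-value. If the value is zero, then
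\begin{enumerate}
\item[(a)] some root contains $i$ and $j$, and some root contains $i$ and $l$;
\item[(b)] if $jl\notin\tau$, then $i$ lies on the path of $\tau$ from $j$ to $l$.
\end{enumerate}
\end{myclaim}
\noindent
On the roots, $x_ix_j+x_ix_l=x_i$. Apply $c$ and read the coordinates $i$ and $l$. This gives
\[
\gamma_{ji}+\gamma_{li}=1,\qquad c_l(x_ix_j)+\gamma_{il}=0 .
\]
Thus $\gamma_{ij}+\gamma_{il}=d$, and the $Z$-value of the split is $(1-d)/2$.

If (a) fails, then $x_ix_j$ agrees with $0$ or with $x_i$ on all roots, and $d=0$. If (a) holds, then \eqref{eq_d} applies. For $m=1$ it gives $d\le1$. For $m\ge2$, tightness at the root $S_{jv_1}+v_1$ shows that $i\notin S_{jv_1}$. So $d=\delta\le1$, and equality requires $i$ to lie on the path. $\Diamond$

\begin{myclaim}\label{cl_cosplit}
Every tight co-split has positive $Z$-value.
\end{myclaim}
\noindent
On the roots, $x_ix_j+x_ix_l=x_i+x_j+x_l-1$. The same computation gives
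\[
\gamma_{ji}+\gamma_{li}=1-\frac1k,\qquad\gamma_{ij}+\gamma_{il}=d+1-\frac1k .
\]
So the $Z$-value is
\[
\frac nk-3+\Bigl(1-\frac1k+\frac d2\Bigr)=\frac{n-2k-1}k+\frac d2 ,
\]
and it suffices to show $d\ge0$. If $i$ is adjacent to $j$ or to $l$, then $x_ix_j$ agrees on the roots with $0$ or with $x_i+x_j+x_l-1$, and $d=0$. Otherwise \eqref{eq_d} applies. For $m=1$ it gives $d\ge0$. For $m\ge2$, the root $S_{jv_1}+v_1$ must contain $i$. Since $i$ is not adjacent to $j$, we have $i\ne v_1$. Hence $i\in S_{jv_1}$ and $d=1+\delta\ge0$. $\Diamond$\\

Now apply $Z$ to the certificate. By Claims~\ref{cl_zero}--\ref{cl_cosplit}, no co-split is used, and every used split satisfies (a) and (b). The certificate was fixed before $\tau$, so (b) holds for \emph{every} spanning tree of the critical graph.

Evaluating the certificate at the empty set gives $\mu=k$. Its left side is therefore
\[
kf-f^2=(k-1)\,x(V)-2\sum_{\text{non-edges }ij}x_ix_j .
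\]
Call the multiplier of a used split its \emph{weight}. Let $w_{ij}$ be the total weight of the splits with pivot $i$ and end $j$. Comparing coefficients gives $w_{ij}+w_{ji}\ge2$ for every non-edge $ij$. By (a), every non-edge then lies in a root, so no pair product is used. We obtain
\begin{gather}
\text{the splits with a given pivot have total weight } k-1,\label{eq_row}\\
w_{ij}+w_{ji}=2\quad\text{for every non-edge } ij.\label{eq_pair}
\end{gather}
Each split has two ends, so $\sum_{i,j}w_{ij}=2n(k-1)$. Hence $G$ has $n(k-1)$ non-edges. This is the first assertion of the theorem.

A root $T$ containing the pivot of a used split contains exactly one of its ends. So $\sum_{j\in T-i}w_{ij}=k-1$ for every $i\in T$. With \eqref{eq_pair}, this gives for every $X\subseteq T$
\begin{equation}\label{eq_cut}
\sum_{i\in X}\ \sum_{j\in T\setminus X}w_{ij}=|X|(k-1)-|X|(|X|-1)=|X|\,(k-|X|).
\end{equation}

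Assume from now on that the critical graph contains a cycle $C$. Say that an edge \emph{carries} the used splits that have it as their pair of ends.

\begin{myclaim}\label{cl_carry}
Let $S$ be a witness of a critical edge $jl$. Every used split with pivot in $S$ and end $j$ has $l$ as its other end. Moreover, there are exactly $n$ critical edges, each carries weight exactly $k-1$, and no other edge carries any weight.
\end{myclaim}
\noindent
The root $S+l$ contains the pivot but not $j$, so it contains the other end. That end is adjacent to $j$, so it is not in $S$, and it equals $l$. By \eqref{eq_cut} with $T=S+j$ and $X=S$, these splits have total weight $k-1$. So every critical edge carries at least $k-1$. The critical graph is connected and contains a cycle, so it has at least $n$ edges. By \eqref{eq_row}, the total weight is $n(k-1)$, and equality holds throughout. $\Diamond$

\begin{myclaim}\label{cl_hamilton}
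The cycle $C$ contains all nodes of $G$.
\end{myclaim}
\noindent
For an edge $e$ of $C$, let $\tau$ be the critical graph with $e$ removed. By (b), all splits carried by $e$ have their pivot on $C$. The edges of $C$ carry total weight $|C|(k-1)$, and by \eqref{eq_row} this is all the weight with pivot on $C$. Hence $w_{ij}=0$ whenever $i\in C$ and $j\notin C$.

Applying \eqref{eq_cut} with $X=T\cap C$ shows that every root is contained in $C$ or disjoint from it. Suppose that a critical edge $jl$ had $j\in C$ and $l\notin C$. Its witness is nonempty because $k\ge2$, and it would be both contained in $C$ and disjoint from $C$. So there is no such edge, and the claim follows by connectivity. $\Diamond$

\begin{myclaim}\label{cl_core}
For every node $j$, the graph $G\ominus j$ has $2(k-1)$ nodes, and none of them lies in all of its maximum stable sets.
\end{myclaim}
\noindent
The node $j$ lies on exactly two critical edges, so $\sum_iw_{ij}=2(k-1)$ by Claim~\ref{cl_carry}. Also $\sum_iw_{ji}=2(k-1)$ by \eqref{eq_row}. By \eqref{eq_pair}, $j$ has $2(k-1)$ non-neighbors.

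Suppose that a node $i\ne j$ lies in all roots containing $j$. A split with pivot $j$ and end $i$ would violate (a). So $w_{ji}=0$, and some split $(i;j,l)$ is used. But $i$ lies in the witnesses of both critical edges at $j$. By Claim~\ref{cl_carry}, both of these edges equal $jl$, a contradiction. $\Diamond$\\

By Lemma~\ref{lem_hajnal}, $G\ominus j$ is spanned by disjoint edges and odd cycles. Summing edge constraints over them shows that $x(G\ominus j)\le k-1$ is valid for $\estab(G\ominus j)$. So condition (i) of Theorem~\ref{thm_contraction} holds, and $G$ is a complete join of prime antiwebs with stability number $k$. No edge between two of them is critical, because witnesses are nonempty. Hence $G$ is a single prime antiweb. $\Box$
\end{proof}

Applying the three theorems to a smallest counterexample gives the following criterion.

\begin{corollary}\label{cor_general}
The $\LS_+$-Perfect Graph Conjecture is true for every hereditary class in which each full-support facet is of one of these kinds:
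\begin{itemize}
\item a rank facet whose critical graph is connected and not a tree,
\item a facet all of whose contractions are valid for the edge relaxation,
\item a lifted facet.
\end{itemize}
\end{corollary}

\section{$\LS_+$-Perfect Graph Conjecture for two graph classes}\label{sec_classes}

\subsection{Complements of Helly circular-arc graphs}

A \emph{Helly circular-arc graph} is the intersection graph of a family of arcs of a circle in which any pairwise intersecting arcs have a common point. The class is hereditary.

\begin{theorem}\label{thm_arc}
Let $\overline G$ be a Helly circular-arc graph. A full-support facet of $\stab(G)$ is valid for $\LS_+(G)$ if and only if $G$ is a clique or a prime antiweb.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm_contraction} and $\LS_+(G)\subseteq\astab^*(G)$. For necessity, let $a^Tx\le1$ be the facet, and assume that $G$ is not a clique.

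Every root is a maximal stable set, so it is the set of arcs through some point. Choose one such point for each root. The chosen points cut the circle into gaps. Each arc contains some but not all of these points. So each node of $G$ defines a directed edge, from the gap where its arc begins to the gap where its arc ends. Let $D$ be the resulting digraph on the gaps.

For $y\in\R^V$, the value $y(T)$ is the same for all roots if and only if $y$ is a circulation in $D$. Hence all circulations are multiples of $a$. Since $a>0$, the edges of $D$ form a single directed cycle, and $a$ is constant. This cycle visits every gap, because consecutive roots differ. So at each gap exactly one arc ends and exactly one begins, and these two nodes form a critical edge of $G$. The critical graph therefore contains a spanning cycle, and Theorem~\ref{thm_critical} applies. $\Box$
\end{proof}

\subsection{Even-hole-free graphs}

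A \emph{hole} is an induced cycle of length at least four. A \emph{wheel} is a hole together with a node that has at least three neighbors on it. The wheel is \emph{universal} if this node is adjacent to the whole hole. We also use three configurations. Each consists of three paths, any two of which induce a hole.
\begin{itemize}
\item In a \emph{theta}, the paths are internally disjoint and join two nonadjacent nodes.
\item In a \emph{prism}, the paths are disjoint and join two triangles.
\item In a \emph{pyramid}, the paths join one node to the three nodes of a triangle and are otherwise disjoint.
\end{itemize}
Thetas and prisms contain even holes. In an even-hole-free pyramid, the lengths of the three paths have the same parity.

\begin{lemma}\label{lem_obstructions}
Even-hole-free pyramids and even-hole-free non-universal wheels are $\LS_+$-imperfect.
\end{lemma}

\begin{proof}
The statement on wheels also follows from \cite{BENT}. Let $z$ have $d$ neighbors on a hole $C$ of length $2k+1$, where $3\le d\le2k$. The subpaths of $C$ between consecutive neighbors of $z$ have odd length. Hence
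\[
r=\alpha(C-N(z))=(2k+1-d)/2,\qquad 1\le r\le k-1 .
\]
Lifting the rank constraint of $C$ gives the facet $x(C)+(k-r)x_z\le k$. One of its roots contains both $z$ and a node of $C$. By Lemma~\ref{lem_rigid}, the facet is not valid for the $\LS_+$-relaxation.

A pyramid with three odd paths is an odd subdivision of $K_4$, so all its edges are critical \cite[Chapter 12]{LP}. It is not regular, and so it is not an antiweb. It is $\LS_+$-imperfect by Theorem~\ref{thm_critical}.

For three even paths, Theorem~\ref{thm_subdivision} reduces the problem to the pyramid with triangle $t_1t_2t_3$ and paths $h\,s_i\,t_i$ for $i=1,2,3$. The valid inequality
\[
2x_h+\sum_{i=1}^3(x_{s_i}+x_{t_i})\le3
\]
has seven linearly independent roots: $\{s_1,s_2,s_3\}$, the three sets obtained from it by replacing one $s_i$ with $t_i$, and the three sets $\{h,t_i\}$. So it is a facet. Let $f$ be its slack. Let $Z$ vanish on all affine functions, and for $i\ne j$ put
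\[
Z(x_hx_{t_i})=1,\qquad Z(x_{s_i}x_{s_j})=1,\qquad Z(x_{s_i}x_{t_j})=-1 .
\]
Then $Z(f)=0$ and $Z(f^2)=2(6+3-6)>0$. By Lemma~\ref{lem_certificate}, it suffices to show that $Z$ is nonnegative on the tight products of the three types. No pair product is tight.

Up to symmetry, the splits with negative value are
\[
(h;t_1,t_2),\qquad(h;t_1,s_1),\qquad(t_1;h,s_1),\qquad(s_1;s_2,h).
\]
They are nonzero at the roots $\{h,t_3\}$, $\{h,t_3\}$, $\{t_1,s_2,s_3\}$ and $\{s_1,t_2,s_3\}$, respectively. The three nodes of a co-split with negative value are two of the $t_i$ and one of the $s_i$. Such a triple misses a root $\{h,t_j\}$. So none of these products is tight. $\Box$
\end{proof}

The next lemma is a special case of a decomposition theorem of Boncompagni, Penev and Vu\v{s}kovi\'c \cite{BPV}, which extends \cite{CCKV}. We include the short proof.

\begin{lemma}\label{lem_atoms}
Let $G$ be a connected even-hole-free graph with no pyramid, no non-universal wheel and no clique cutset. Then $G$ is a clique, or the complete join of an odd hole and a possibly empty clique.
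\end{lemma}

\begin{proof}
A chordal graph without a clique cutset is a clique, so we may assume that $G$ has a hole $C$. Its length is odd and at least five. Let $Q$ be the set of nodes adjacent to all of $C$. It is a clique, because $G$ has no hole of length four. Every other node outside $C$ has at most two neighbors on $C$. If it has two, they are adjacent, since otherwise it would lie on an even hole.

Suppose that $G-C-Q$ has a component $K$. The neighborhood of $K$ is not a clique, so it contains two nonadjacent nodes of $C$. Choose a shortest path $P=p_1\dots p_m$ in $K$ such that $p_1$ and $p_m$ have distinct nonadjacent neighbors $u$ and $v$ on $C$, respectively. Then $m\ge2$ and $P$ is induced. By minimality, the neighbors of $P-p_m$ on $C$ form a clique, and so do those of $P-p_1$.

If these two cliques are disjoint, then $C\cup P$ induces a theta, a pyramid or a prism, which is impossible. Otherwise they share a node $w$ that is adjacent to both $u$ and $v$, and they equal $\{u,w\}$ and $\{w,v\}$. Then $(C-w)\cup P$ is a hole on which $w$ has at least three neighbors. As $|C|\ge5$, this wheel is not universal, a contradiction. Hence $V=C\cup Q$. $\Box$
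\end{proof}

\begin{theorem}\label{thm_ehf}
For an even-hole-free graph $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is $\LS_+$-perfect;
\item[(ii)] $G$ has no induced pyramid and no induced non-universal wheel;
\item[(iii)] every connected induced subgraph without a clique cutset is a clique, or the complete join of an odd hole and a possibly empty clique;
\item[(iv)] $G$ is joined a-perfect.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem_obstructions} shows that (i) implies (ii), and Lemma~\ref{lem_atoms} shows that (ii) implies (iii). The support of a nontrivial facet is connected and has no clique cutset. Under (iii) it is near-bipartite, so Theorem~\ref{thm_contraction} gives (iv). Finally, (iv) implies (i) because $\LS_+(G)\subseteq\astab^*(G)$. $\Box$
\end{proof}

Theorems~\ref{thm_arc} and \ref{thm_ehf} together prove Theorem~\ref{thm_classes}. Condition (iii) can be checked on a clique cutset decomposition, which can be computed in polynomial time \cite{Tarjan}.

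\begin{corollary}
For even-hole-free graphs, $\LS_+$-perfection can be decided in polynomial time.
\end{corollary}

\section{Conclusion and future research}

A facet that is valid for $\LS_+(G)$ has a certificate of the form \eqref{cert}. We used this to decide validity for Chv\'atal's facets outside the tree case, and to exclude lifted facets from minimal counterexamples. We also found all facets that the contraction lemma can certify. None of these arguments needs a description of the whole polytope.

Conjecture~\ref{conj} is not proved here in full. In a minimal counterexample, every full-support facet that is not a joined antiweb constraint has the following properties:
\begin{itemize}
\item it does not restrict, with the same right-hand side, to a facet of any proper induced subgraph;
\item one of its contractions is not valid for the edge relaxation;
\item if it is a rank facet, then either its critical graph is disconnected, or the critical graph is a tree and the graph has exactly $n(n-2\alpha+1)/2$ edges.
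\end{itemize}
Two problems suggest themselves. The first is to exclude the tree case of Theorem~\ref{thm_critical}, where \eqref{eq_row} and \eqref{eq_pair} still hold. The second is to replace the functional $Z$ when the roots are linked only by exchanges of several nodes at once. The linearization $c$ still exists in that setting, but our proof of the bound $d\le1$ does not apply.

\end{document}
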